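\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\oV}{\mathscr V}
\newcommand{\oM}{\mathscr M}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle_I}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
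\title[Endpoint maximal estimates]{Sharp endpoint estimates for semigroup maximal operators of divergence-form operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 47D06, 35J15}

\begin{abstract}
Carbonaro and Dragi\v{c}evi\'c proved that the maximal operator of the semigroup generated by $\operatorname{div}(A\nabla)$ on an arbitrary open set is bounded in $L^p$ if $A$ is $p$-elliptic. We determine its behaviour at the endpoints of this range, assuming only that the semigroup is contractive in $L^p$. For $p>2$ the maximal operator is of weak type $(p,p)$. For $1<p<2$ the weak type inequality at level $\alpha$ holds with an additional factor of order $(\log\log(\|f\|_\infty/\alpha))^{p-1}$. Examples with Hermitian coefficients show that strong type fails in both cases and that the order of this factor is optimal.
\end{abstract}
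\maketitle

\section{Principal results of the paper}

Let $\Omega\subseteq\R^d$ be any open set. We write $A\in\cA(\Omega)$ if $A:\Omega\to\C^{d\times d}$ is measurable and, for some $\lambda,\Lambda>0$ and almost every $x$,
\[
\Re\sk{A(x)\xi}{\xi}\geq\lambda|\xi|^2,\qquad |A(x)\xi|\leq\Lambda|\xi|,\qquad\forall\xi\in\C^d .
\]
Following \cite{CD1} (see also \cite{CM,DP}), put
\[
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\ \min_{|\xi|=1}\Re\sk{A(x)\xi}{\xi+|1-2/p|\bar\xi}
\]
and call $A$ \emph{$p$-elliptic} if $\Delta_p(A)>0$. Let $\oV$ be $W^{1,2}(\Omega)$, or the closure in this space of $C_c^\infty(\R^d\setminus D)|_\Omega$ for some closed $D\subseteq\partial\Omega$. The form
\[
\ga(f,g)=\int_\Omega\sk{A\nabla f}{\nabla g},\qquad f,g\in\oV,
\]
defines an operator $L_A$ and an analytic semigroup $T^A_t=\exp(-tL_A)$ on $L^2(\Omega)$. We study
\[
\oM^Af(x)=\sup_{t>0}|T^A_tf(x)|.
\]

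Carbonaro and Dragi\v{c}evi\'c \cite[Theorem 1]{CD3} proved that $\oM^A$ is bounded in $L^p(\Omega)$ when $\Delta_p(A)>0$. The strict inequality is essential to their proof, which uses a functional calculus of angle less than $\pi/2$. The semigroup itself is contractive in $L^p(\Omega)$ as soon as $\Delta_p(A)\geq0$ \cite[Proposition 1]{CD2}. We show what contractivity alone implies for $\oM^A$. The answer depends on the side of $2$ on which $p$ lies.

\begin{theorem}\label{t:1}
Let $2<p<\infty$ and $A\in\cA(\Omega)$. Suppose that $(T^A_t)_{t>0}$ is contractive in $L^p(\Omega)$, which is the case if $\Delta_p(A)\geq0$. Then, with $C=C(p,\lambda,\Lambda)$,
\[
|\{\oM^Af>\alpha\}|\leq C\alpha^{-p}\|f\|_p^p,\qquad\forall f\in(L^2\cap L^p)(\Omega),\ \alpha>0.
\]
\end{theorem}

\begin{theorem}\label{t:2}
Let $1<p<2$ and $A\in\cA(\Omega)$. Suppose that $(T^A_t)_{t>0}$ is contractive in $L^p(\Omega)$. Then, with $C=C(p,\lambda,\Lambda)$,
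\[
|\{\oM^Af>\alpha\}|\leq C\Big[\log\log\Big(e^e+\frac{\|f\|_\infty}{\alpha}\Big)\Big]^{p-1}\alpha^{-p}\|f\|_p^p,\qquad\forall f\in(L^p\cap L^\infty)(\Omega),\ \alpha>0.
\]
\end{theorem}

Both estimates are optimal, even among self-adjoint operators.

\begin{theorem}\label{t:3}
Let $d\geq3$ and $p\in(1,\infty)\setminus\{2\}$. There are a bounded open set $\Omega\subset\R^d$ and a smooth Hermitian $A\in\cA(\Omega)$ with $\Delta_p(A)=0$ such that, for $\oV=W^{1,2}(\Omega)$, the following hold.
\begin{enumerate}[\rm(a)]
\item $\oM^A$ is not bounded in $L^p(\Omega)$.
\item If $p<2$, there are $c,C>0$ such that for every integer $N\geq4$ some $f\neq0$ and $\alpha>0$ satisfy
\[
\log\log\big(e^e+\|f\|_\infty/\alpha\big)\leq CN,\qquad |\{\oM^Af>\alpha\}|\geq cN^{p-1}\alpha^{-p}\|f\|_p^p .
\]
In particular, $\oM^A$ is not of weak type $(p,p)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:4}
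If $p\in(1,\infty)\setminus\{2\}$ and $(T^A_t)_{t>0}$ is contractive in $L^p(\Omega)$, then $\oM^A$ is bounded in $L^q(\Omega)$ for all $q$ strictly between $2$ and $p$.
\end{corollary}

The range of $p$-ellipticity is an open interval containing $2$, so the corollary contains \cite[Theorem 1]{CD3}. Our proof does not use that theorem. We do not determine the optimal growth of the strong type norm as $q\to p$, and our examples, which are disconnected, do not cover $d=2$.

The general maximal theorems of Stein \cite{St}, Cowling \cite{Co} and Le Merdy and Xu \cite{LX} require positivity, or domination by positive contractions, together with analyticity in $L^p$. Neither is assumed here. The closest endpoint results known to us concern the Ornstein--Uhlenbeck semigroup on the closure of its region of holomorphy in $L^p$. Its maximal operator was studied in \cite{GMMST}, and Sj\"ogren \cite{Sj} proved that for $p>2$ it is of weak but not strong type $(p,p)$. Those works rely on the explicit Mehler kernel.

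\subsection{Principal ideas for the proofs}
Let $u(t)=T^A_tf$. At the endpoint the integral $\iint|u|^{p-2}|\nabla u|^2$ is no longer controlled by $\|f\|_p^p$.

The \framebox{first idea} is that a part of it still is: the energy of $u$ above a fixed height if $p>2$, and below a fixed height if $p<2$. This parallels the truncated energy estimates of Boccardo and Gallou\"et \cite{BG} for $L^1$ data. A comparison with a real semigroup through Duhamel's formula, in the spirit of \cite{CD3}, then controls averages of $u$ in time.

The \framebox{second idea} is to decompose $u(\cdot,x)$ into dyadic bands of frequencies in time. For $p>2$, two distant bands are rarely large at the same point, so their sum behaves like its largest term. For $p<2$ this is false. However, only $N\approx\log\log(\|f\|_\infty/\alpha)$ bands matter at any one time, and they obey an $\ell^p$ estimate. This produces $N^{p-1}$.

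The \framebox{third idea}, used for Theorem \ref{t:3}, is the time delay in the $L^1$ counterexamples of Ornstein \cite{Or} and Tao \cite{Ta}. We construct funnels which carry a prescribed signal without loss in $L^p$, and use them to make $N$ bands add up. For the use of narrowing domains in $L^p$ spectral theory, see Kunstmann \cite{Kun}.

\section{More notation and preliminaries}

We abbreviate $T_t=T^A_t$ and $L=L_A$. Implicit constants depend only on $p,\lambda,\Lambda$ and are locally bounded in $p\in(1,\infty)\setminus\{2\}$. For $f\in L^2(\Omega)$ we use a version of $T_zf(x)$ which is holomorphic in $z$ for each $x$ \cite[Chapter III]{St}.

For a separable Hilbert space $\cH$, let $\oV(\cH)$ consist of the elements of $W^{1,2}(\Omega;\cH)$ whose coordinates lie in $\oV$. We let $\ga$, $L$ and $T_t$ act coordinatewise, and call $t\mapsto T_tg$, with $g\in L^2(\Omega;\cH)$, a \emph{solution}. Two standard facts will be used freely. A Lipschitz map $\cH\to\cK$ vanishing at $0$ takes $\oV(\cH)$ into $\oV(\cK)$; the proof in \cite[Lemma 4]{Eg} applies. By the Marcinkiewicz--Zygmund theorem, contractivity in $L^p(\Omega)$ implies contractivity in $L^p(\Omega;\cH)$.

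We shall need the operators
\[
E_j=2^{-j}\int_0^{2^j}T_s\,ds,\qquad S_j=T_{2^j},\qquad j\in\Z,
\]
which satisfy $E_{j+1}=\frac12(1+S_j)E_j$ and $1-S_j=2^jLE_j$.

\subsection{The energy at a fixed height}
Each $Z\in\cH$ can be written uniquely as $Z=a+b$ with $b=|a|^{p-2}a$. Put
\[
\Phi(Z)=\frac{|a|^p}p+\frac{|b|^2}2,\qquad\Phi_\mu(Z)=\mu^p\Phi(Z/\mu),\quad\mu>0.
\]
Thus $\Phi$ is the infimal convolution of $|\cdot|^p/p$ and $|\cdot|^2/2$. It is convex, $0\leq\Phi_\mu(Z)\leq|Z|^p$, and its gradient $\Phi'(Z)=b$ is Lipschitz. Differentiating $Z=b+|b|^{p'-2}b$ shows that its Hessian is comparable to $(1+|a|^{2-p})^{-1}I$. If $p<2$, then $\Phi_\mu(Z)=\phi_\mu(|Z|^2)$ with $\phi_\mu$ increasing and concave, and
\begin{equation}\label{e:hess}
\phi_\mu'(|Z|^2)\approx(\mu+|Z|)^{p-2},\qquad\Phi_\mu''(Z)\approx(\mu+|Z|)^{p-2}I.
\end{equation}
Let $G_\mu=\{|Z|>\mu\}$ if $p>2$, and $G_\mu=\{|Z|<\mu\}$ if $p<2$.

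\begin{lemma}\label{l:flux}
Suppose that $(T_t)_{t>0}$ is contractive in $L^p(\Omega)$.
\begin{enumerate}[\rm(i)]
\item If $Z\in\oV(\cH)$, then $\displaystyle\mu^{p-2}\int_{\{Z\in G_\mu\}}|\nabla Z|^2\lesssim\Re\ga(Z,\Phi_\mu'(Z))$.
\item If $W$ is a solution, then $e(t)=\int_\Omega\Phi_\mu(W(t))$ is nonincreasing and
\[
\mu^{p-2}\int_0^t\!\int_{\{W\in G_\mu\}}|\nabla W|^2\lesssim e(0)-e(t)\leq\|W(0)\|_p^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\mu=1$. Write $Z=a+b$ as above. Then $a,b\in\oV(\cH)$ and $|a|^p=|b|^{p'}\leq|Z|^2$. Contractivity gives $\Re\sk{T_ta}{b}\leq\|a\|_p\|b\|_{p'}=\sk ab$. Hence
\[
\Re\ga(a,b)=\lim_{t\to0}t^{-1}\Re\sk{a-T_ta}{b}\geq0;
\]
for the limit formula see \cite[Chapter 1]{Ou}. It follows that $\Re\ga(Z,b)\geq\lambda\|\nabla b\|_2^2$. On $G_1$ the vector $Z$ is a Lipschitz function of $b$, which proves (i). Part (ii) follows from $e'=-\Re\ga(W,\Phi'(W))$.
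\end{proof}

\subsection{Averages in time}
A \emph{dyadic interval of depth $n$} is a dyadic interval of length $2^{k-n}$ contained in $[2^k,2^{k+1})$, for some $k\in\Z$.

\begin{lemma}\label{l:real}
Let $\Theta\geq0$ be a $C^2$ function on $\C$ with $\Theta(0)=0$ and with bounded first and second derivatives. For $u(t)=T_tf$, put $v=\Theta(u)$ and
\[
\cE=\int_\Omega\Theta(f)+\int_0^\infty\!\!\int_\Omega\big(|\Theta'(u)|^2+|\Theta''(u)|\big)|\nabla u|^2 .
\]
\begin{enumerate}[\rm(i)]
\item Outside a set of measure $\lesssim\cE$ we have $\sup_{r>0}r^{-1}\int_0^rv\,dt\leq1$.
\item Let $n\geq1$. Outside a set of measure $\lesssim n\cE$, the mean of $v$ over every dyadic interval of depth $n$ is at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=L_I$ and $P_t=e^{-tH}$. This semigroup is self-adjoint, positive and contractive in $L^1$ and $L^\infty$ \cite[Chapter 4]{Ou}. Test the equation for $u$ with $\Theta'(u)\varphi$, where $\varphi\in\oV\cap L^\infty$ is real, and take real parts. We obtain
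\[
\sk{\partial_tv}{\varphi}+\sk{\nabla v}{\nabla\varphi}=\sk F{\nabla\varphi}+\sk m\varphi,
\]
with $|\nabla v|+|F|\lesssim|\Theta'(u)||\nabla u|$ and $|m|\lesssim|\Theta''(u)||\nabla u|^2$. Write $\sk F{\nabla\varphi}=\sk G{H^{1/2}\varphi}$ with $\|G(t)\|_2\leq\|F(t)\|_2$. Then $\iint(|H^{1/2}v|^2+|G|^2+|m|)\lesssim\cE$, and
\begin{equation}\label{e:duh}
v(t+h)=P_hv(t)+\int_0^hH^{1/2}P_sG(t+h-s)\,ds+\int_0^hP_sm(t+h-s)\,ds .
\end{equation}

(i) Take $t=0$ and call the middle term $v_G(h)$. The means over $h\in(0,r)$ of the other two terms are dominated by $r^{-1}\int_0^rP_s\big(v(0)+\int_0^\infty|m|\big)ds$. To this we apply the Hopf--Dunford--Schwartz weak type $(1,1)$ inequality \cite[Chapter VIII]{DS}. The means of $|v_G|$ are at most $(\int_0^\infty|v_G|^2dh/h)^{1/2}$, and the square of this function has integral $\lesssim\cE$. Indeed, the spectral theorem and scaling reduce this assertion to
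\[
\int_0^\infty\Big|\int_0^he^{-s}g(h-s)\,ds\Big|^2\frac{dh}h\lesssim\|g\|_2^2,
\]
which follows from the Cauchy--Schwarz inequality for $h<1$ and from Young's inequality for $h>1$.

(ii) Write $v(t+h)-v(t)=\rho_h(t)+\sigma_h(t)$, where $\sigma_h$ is the last term of \eqref{e:duh}. At the spectral value $\xi$ of $H$, the $L^2(dt)$ norm of $\rho_h$ is at most $\xi^{-1/2}(1-e^{-h\xi})$ times the sum of the norms of $H^{1/2}v$ and $G$. Therefore
\[
R^2:=\sum_{h\in2^{\Z}}\frac1h\int_0^\infty|\rho_h|^2dt\qquad\text{satisfies}\qquad\int_\Omega R^2\lesssim\cE .
\]
Also,
\[
Q:=\sum_{k\in\Z}\ \sum_{h=2^{k-1},\dots,2^{k-n}}\frac1h\int_{2^k}^{2^{k+1}-h}|\sigma_h|\,dt\qquad\text{satisfies}\qquad\int_\Omega Q\lesssim n\cE .
\]
The means of $v$ over a dyadic interval of length $h$ and over its parent differ by at most $h^{-1}\int|v(t+h)-v(t)|\,dt$, the integral being over the left half of the parent. So the mean over an interval of depth $n$ exceeds the mean over $[2^k,2^{k+1})$ by at most $\sqrt nR+Q$. Now use (i) and Chebyshev's inequality.
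\end{proof}

\section{Proof of Theorem \ref{t:1}}

\subsection{Local regularity in time}
For $I=[nr,(n+1)r)$ with an integer $n\geq2$, put $I'=[nr,(n+6)r]$, $I^*=[(n-1)r,(n+7)r]$, and define the functions of $x$
\[
\av w=\Big(\frac1{8r}\int_{I^*}|w|^2dt\Big)^{1/2},\qquad[w]_I=\sup_{s,t\in I',\,s\neq t}\Big(\frac r{|t-s|}\Big)^\gamma|w(t)-w(s)|.
\]
The next lemma uses only ellipticity. It matters that the cutoff need not be Lipschitz.

\begin{lemma}\label{l:hol}
There are $q\in(1,2)$ and $\gamma\in(0,1/2)$, depending only on $\lambda,\Lambda$, with the following property. If $w$ is a scalar solution, $\eta\in\oV$, $0\leq\eta\leq1$, and $\av w\leq1$ on $\{\eta>0\}$, then
\[
\int_\Omega\eta^2[w]_I^q\lesssim\int_\Omega\big(\eta^2+r|\nabla\eta|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff supported in $I^*$, with $\chi=1$ on $I'$ and $|\chi'|\lesssim1/r$. Let $a_m$ and $b_m$ be the Fourier coefficients on $I^*$ of $\chi w$ and $r\chi'w$. Then
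\[
\tfrac{i\pi m}4a_m+rLa_m=b_m,\qquad\text{and}\qquad\sum_m\big(|a_m|^2+|b_m|^2\big)\lesssim1\ \text{ on }\{\eta>0\}.
\]
Fix $k\geq0$. The sums below run over $2^k\leq|m|<2^{k+1}$. For $0<\theta<1/2$ put
\[
\rho_k^2=\sum|a_m|^2,\qquad\tilde\rho^2=\rho_k^2+4^{-k},\qquad\tilde\eta=\eta\tilde\rho^{-\theta},\qquad q=2-2\theta .
\]
Since the $a_m$ are bounded on $\{\eta>0\}$, we have $\tilde\eta^2a_m\in\oV$. Test the equation with this function, take real and imaginary parts, and use Young's inequality. With $C$ independent of $\theta$, we get
\[
2^k\!\int\tilde\eta^2\rho_k^2+r\int\tilde\eta^2\sum|\nabla a_m|^2\leq C\int\tilde\eta^2\sum|a_m||b_m|+Cr\int\tilde\rho^2|\nabla\tilde\eta|^2 .
\]
Here $\tilde\eta^2\sum|a_m||b_m|\lesssim\eta^2\tilde\rho^{q-1}\lesssim\eta^2$, and
\[
\tilde\rho^2|\nabla\tilde\eta|^2\leq2\tilde\rho^q|\nabla\eta|^2+2\theta^2\tilde\eta^2\sum|\nabla a_m|^2 .
\]
Fix $\theta$ so that $2C\theta^2\leq1$, and absorb the last term. As $\rho_k^q\leq\tilde\rho^{-2\theta}\rho_k^2+2^{-k}$, it follows that
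\[
\int\eta^2\rho_k^q\lesssim2^{-k}\int\big(\eta^2+r|\nabla\eta|^2\big).
\]
Finally, $[w]_I\lesssim\sum_k2^{k(\gamma+1/2)}\rho_k$. Take $\gamma<1/q-1/2$ and apply Minkowski's inequality in $L^q(\eta^2dx)$.
\end{proof}

\subsection{Decomposition into bands}
For the rest of this section, $p>2$, the semigroup is contractive in $L^p$, and $u(t)=T_tf$. Put $d_j=(1-S_j)E_jf$ and $c_j=\|d_j\|_p^p$. Clarkson's inequality for $E_jf$ and $S_jE_jf$ gives $\|E_{j+1}f\|_p^p+2^{-p}c_j\leq\|E_jf\|_p^p$. Thus
\begin{equation}\label{e:clark}
\sum_{j\in\Z}c_j\leq2^p\|f\|_p^p .
\end{equation}
This is Pisier's telescoping argument \cite{Pi}; compare \cite{AR}.

Let $\Pi(s)=1+(1-s)+\frac{11}{12}(1-s)^2$ and $B_j=E_j^2\Pi(S_j)$. Expansion at $s=1$ shows that
\[
\Pi(s)-\Big(\frac{1+s}2\Big)^2\Pi(s^2)=(1-s)^3\Pi_1(s)
\]
for a cubic polynomial $\Pi_1$. Hence $B_j-B_{j+1}=E_j^2(1-S_j)^3\Pi_1(S_j)$. Consequently, with $z_j(t)=T_t(1-S_j)d_j$,
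\begin{equation}\label{e:band}
u_j(t):=(B_j-B_{j+1})u(t)=\int_0^5\kappa(s)z_j(t+2^js)\,ds,
\end{equation}
where $\kappa$ is a fixed bounded function with integral zero. The operator $B_j$ averages over $[t,t+4\cdot2^j]$ against a rescaled bounded kernel of integral one. By continuity in $t$,
\begin{equation}\label{e:dec}
u(t)=B_ku(t)+\sum_{j<k}u_j(t),\qquad2^k\leq t<2^{k+1}.
\end{equation}

For $\eps>0$ put $\zeta_j=(|z_j|-\eps)_+$. We claim that
\begin{equation}\label{e:mass}
\int_0^\infty\!\!\int_\Omega\big(|\nabla\zeta_j|^2+2^{-j}\zeta_j^2\big)\lesssim\eps^{2-p}c_j .
\end{equation}
Indeed, $z_j=2^jLy_j$ with $y_j(t)=T_tE_jd_j$. Testing this identity with $\zeta_j\operatorname{sgn}z_j$ gives
\[
2^{-j}\int_\Omega\zeta_j^2\leq\Lambda\int_{\{|z_j|>\eps\}}|\nabla y_j||\nabla z_j| .
\]
So \eqref{e:mass} follows from Lemma \ref{l:flux} for the $\C^2$-valued solution $(y_j,z_j)$.

\subsection{Interaction of two bands}
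Let $K=2\sqrt8\,\|\kappa\|_2$. For $j\leq i$, let $X_{ij}(\eps)$ be the set of those $x$ for which both $|u_i(t,x)|$ and $|u_j(t,x)|$ exceed $K\eps$ at some common time $t\geq2^{i+1}$.

\begin{lemma}\label{l:pair}
With $\delta=q\gamma$ we have $|X_{ij}(\eps)|\lesssim2^{-\delta(i-j)}\eps^{-p}(c_i+c_j)$.
\end{lemma}

\begin{proof}
Let $I$ run over the intervals $[n2^i,(n+1)2^i)$, $n\geq2$. The intervals $I^*$ have bounded overlap, so \eqref{e:mass} yields
\[
\sum_I|\{\av{\zeta_j}>\eps/2\}|\lesssim\eps^{-2}2^{-i}\iint\zeta_j^2\lesssim2^{j-i}\eps^{-p}c_j .
\]
We may discard these sets. Define
\[
\eta_I=\eps^{-1}\big(\min\{\av{\zeta_i},\eps\}-\av{\zeta_j}\big)_+\in\oV .
\]
Since $|\nabla\av\zeta|\leq\av{\nabla\zeta}$, estimate \eqref{e:mass} also gives
\[
\sum_I\int_\Omega\big(\eta_I^2+2^i|\nabla\eta_I|^2\big)\lesssim\eps^{-p}(c_i+c_j).
\]
On $\{\eta_I>0\}$ we have $\av{z_j}\leq2\eps$, so Lemma \ref{l:hol} applies to $z_j/(2\eps)$.

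Take a remaining point of $X_{ij}(\eps)$, and let $I$ contain the corresponding time. By \eqref{e:band}, $\av{z_i}>2\eps$. Hence $\av{\zeta_i}>\eps$ and $\eta_I\geq1/2$. Since $\int\kappa=0$, the same formula for $u_j$ gives $[z_j]_I\gtrsim2^{\gamma(i-j)}\eps$. The measure of the set of such points is therefore
\[
\lesssim2^{-q\gamma(i-j)}\sum_I\int_\Omega\eta_I^2\big([z_j]_I/\eps\big)^q\lesssim2^{-\delta(i-j)}\eps^{-p}(c_i+c_j).\qedhere
\]
\end{proof}

\subsection{Conclusion}
Take a smooth $\Theta$ with $0\leq\Theta(z)\leq|z|$, vanishing for $|z|\leq1$ and equal to $|z|-2$ for $|z|\geq3$. By Lemma \ref{l:flux}, the quantity $\cE$ of Lemma \ref{l:real} is $\lesssim\|f\|_p^p$. Thus, outside a set of measure $\lesssim\|f\|_p^p$, the first term in \eqref{e:dec} is $\lesssim1$ for all $t$.

Suppose that $\sum_{j<k}|u_j(t,x)|>C$, where $C$ is large and $2^k\leq t<2^{k+1}$. Let $j_0$ be the index of a largest term. Then $|u_j(t,x)|>K2^{-\delta|j-j_0|/(2p)}$ for some $j<k$, and $u_{j_0}$ satisfies the same inequality. Hence $x$ lies in
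\[
\bigcup_{j\leq i}X_{ij}\big(2^{-\delta(i-j)/(2p)}\big).
\]
By Lemma \ref{l:pair} and \eqref{e:clark}, this set has measure $\lesssim\sum_{j\leq i}2^{-\delta(i-j)/2}(c_i+c_j)\lesssim\|f\|_p^p$. Theorem \ref{t:1} follows by homogeneity.\qed

\section{Proof of Theorem \ref{t:2}}

Let $\vartheta_0=\lambda/(2\Lambda)$. For $|\omega|\leq\vartheta_0$ the matrices $e^{i\omega}A$ are elliptic with constants $\lambda/2$ and $\Lambda$. We shall deduce Theorem \ref{t:2} from the following estimate.

\begin{proposition}\label{p:sector}
Let $1<p<2$ and $0<\vartheta\leq\vartheta_0$. If $T_z$ is contractive in $L^p(\Omega)$ for $|\arg z|\leq\vartheta$, then
\[
|\{\oM^Af>\alpha\}|\lesssim\big(\log(1/\vartheta)\big)^{p-1}\alpha^{-p}\|f\|_p^p,\qquad\forall f\in(L^2\cap L^p)(\Omega),\ \alpha>0.
\]
\end{proposition}

Until this is proved we assume its hypotheses, and we put $u(z)=T_zf$ and $N=\lceil3\log_2(1/\vartheta)\rceil$.

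\subsection{A preliminary estimate}

\begin{lemma}\label{l:crude}
Let $n\geq1$. For all $x$ outside a set of measure $\lesssim n\|f\|_p^p$:
\begin{enumerate}[\rm(i)]
\item $t|\partial_tu(t,x)|\lesssim2^N$ for all $t>0$;
\item every dyadic interval of depth $n$ contains a time at which $|u(\cdot,x)|\leq16$;
\item $|u(t,x)|\leq N$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Theta(z)=(1+|z|^2)^{1/4}-1$. Then $\Theta(z)\leq|z|^p$ and $|\Theta'|^2+|\Theta''|\lesssim(1+|z|)^{-1}$. Lemma \ref{l:flux} with $\mu=2^m$, $m\geq0$, gives $\cE\lesssim\sum_m2^{m(1-p)}\|f\|_p^p\lesssim\|f\|_p^p$. So (ii) follows from Lemma \ref{l:real}(ii).

The same bound for $\cE$ holds for $e^{i\omega}A$ when $|\omega|\leq\vartheta$. By Lemma \ref{l:real}(i) and homogeneity, the functions
\[
g_\omega=\sup_{r>0}\frac1r\int_0^r|u(te^{i\omega})|^{1/2}dt
\]
have $L^{2p,\infty}$ norm $\lesssim\|f\|_p^{1/2}$. This space is normable, so their mean $g$ over $|\omega|\leq\vartheta$ obeys the same bound. In particular $g\leq1$ outside a set of measure $\lesssim\|f\|_p^p$. Since $|u|^{1/2}$ is subharmonic in $z$, averaging over discs of radius $\vartheta t/4$ gives $|u(z)|^{1/2}\lesssim g/\vartheta$ for $|z-t|\leq\vartheta t/4$. Cauchy's estimate now gives (i).

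Combining (i) with (ii) for $n=N$, we find that $\oM^Af\lesssim1$ outside a set of measure $\lesssim N\|f\|_p^p$. By homogeneity, $|\{\oM^Af>N\}|\lesssim N^{1-p}\|f\|_p^p$, which gives (iii).
\end{proof}

\subsection{Summation over scales}
Fix
\[
\ell=\Big\lceil\frac4{2-p}\log_2N\Big\rceil,\qquad M=2^\ell,\qquad\mu=2N\sqrt M .
\]
Note that $M\geq N^4$ and $NM^{p/2}\leq M$. For $l\leq\ell$ let $\cD_l$ be the family of dyadic subintervals of $J=[0,M)$ of length $2^l$. Let $g_I$ be the mean of $g$ over $I$, and let $\delta_Ig$ be half the difference of its means over the two halves $I^\pm$ of $I$. Let $\cH$ be the completion of $L^2(J)$ in the norm
\begin{equation}\label{e:H}
|g|^2_{\cH}=M|g_J|^2+\sum_{l\leq\ell}\omega_l\sum_{I\in\cD_l}|\delta_Ig|^2,\qquad\omega_l=\min\{2^l,4^l\}.
\end{equation}
With $2^l$ in place of $\omega_l$ this would be the norm of $L^2(J)$. Thus $|g|_{\cH}\leq\|g\|_2$. In the other direction,
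\begin{equation}\label{e:dual}
\Big|\int_Jgk\Big|\lesssim|g|_{\cH}\big(\|k\|_2+\|k'\|_2\big).
\end{equation}
To see this, expand in the Haar basis and use $|\delta_Ik|^2\leq|I|\int_I|k'|^2$ for $|I|<1$.

Let $W_j(t,x)\in\cH$ be the function $s\mapsto u(t+2^js,x)$. Each $W_j$ is an $\cH$-valued solution. The next lemma is modelled on Jawerth's embedding $L^p(\R)\subset B^{1/2-1/p}_{2,p}(\R)$ \cite{Ja}.

\begin{lemma}\label{l:sum}
With $t_j=2^{j+\ell+N}$ we have
\[
\sum_{j\in\Z}\mu^{p-2}\int_0^{t_j}\!\!\int_{\{|W_j|<\mu\}}|\nabla W_j|^2\lesssim M\|f\|_p^p .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:flux}, it suffices to bound $\sum_j\int_\Omega[\Phi_\mu(W_j(0))-\Phi_\mu(W_j(t_j))]$. Let $Q_l(g)$ be the right-hand side of \eqref{e:H} with only the first term and the generations larger than $l$ retained. Since $2^{-l}\omega_l$ is nondecreasing and at most $1$, Parseval's identity gives $Q_l(g)\geq\omega_l\sum_{I\in\cD_l}|g_I|^2$. By concavity,
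\[
\phi_\mu(Q_{l-1})-\phi_\mu(Q_l)\leq\sum_{I\in\cD_l}\big[\phi_\mu(\omega_l|g_I|^2+\omega_l|\delta_Ig|^2)-\phi_\mu(\omega_l|g_I|^2)\big].
\]
By \eqref{e:hess}, for $X,Y\in\C$,
\begin{align*}
\phi_\mu(|X|^2+|Y|^2)-\phi_\mu(|X|^2)&\lesssim(\mu+|X|+|Y|)^{p-2}|Y|^2\\
&\lesssim\tfrac12\Phi_\mu(X+Y)+\tfrac12\Phi_\mu(X-Y)-\Phi_\mu(X).
\end{align*}
Hence, with $\Psi_l=\Phi_{\mu/\sqrt{\omega_l}}$,
\begin{equation}\label{e:gap}
\phi_\mu(Q_{l-1})-\phi_\mu(Q_l)\lesssim\omega_l^{p/2}\sum_{I\in\cD_l}\big[\tfrac12\Psi_l(g_{I^-})+\tfrac12\Psi_l(g_{I^+})-\Psi_l(g_I)\big].
\end{equation}

Fix $l$, and put $n=2^{\ell-l}$ and
\[
e_i(t)=\int_\Omega\Psi_l(T_tE_if),\qquad\bar e_i=\frac1n\sum_{0\leq m<n}e_i(m2^i).
\]
Each $e_i$ is nonincreasing and takes values in $[0,\|f\|_p^p]$. For $g=W_j(0)$ and $i=j+l$, the integral over $\Omega$ of the sum in \eqref{e:gap} equals
\[
\frac12\sum_{0\leq m<2n}e_{i-1}(m2^{i-1})-n\bar e_i\leq n(\bar e_{i-1}-\bar e_i).
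\]
This telescopes in $j$. Summing also over $l$, and using $1<p<2$, we obtain
\[
\sum_j\int_\Omega\big[\Phi_\mu(W_j(0))-\phi_\mu(Q_\ell(W_j(0)))\big]\lesssim M\|f\|_p^p\sum_{l\leq\ell}2^{-l}\omega_l^{p/2}\lesssim M\|f\|_p^p .
\]

Now define $e_i$ with $l=\ell$. Then
\[
\int_\Omega\Phi_\mu(W_j(t))\geq\int_\Omega\phi_\mu(Q_\ell(W_j(t)))=M^{p/2}e_{j+\ell}(t).
\]
It remains to bound $M^{p/2}\sum_i[e_i(0)-e_i(2^{i+N})]$. The function $E_{i+N+1}f$ is the mean of $T_{m2^i}E_if$ over $0\leq m<2^{N+1}$. By convexity and monotonicity, $2e_{i+N+1}(0)\leq e_i(0)+e_i(2^{i+N})$. Therefore
\[
\sum_i\big[e_i(0)-e_i(2^{i+N})\big]\leq2\sum_i\big[e_i(0)-e_{i+N+1}(0)\big]\leq2(N+1)\|f\|_p^p .
\]
Since $NM^{p/2}\leq M$, the proof is complete.
\end{proof}

\subsection{Passing to a lower height}

\begin{lemma}\label{l:desc}
Let $W\in\oV(\cH)$. Let $a$ and $b$ be images of $W$ under linear maps of norm $\lesssim1$ from $\cH$ to a Hilbert space $\cK$, and suppose that both lie in the domain of $L$. Assume that
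\[
hLa=i\Xi a+M^{-1}hLb,
\]
where $h>0$ and $\Xi$ is a bounded self-adjoint operator on $\cK$ with $\Xi\geq1/2$ or $\Xi\leq-1/2$. Then, for $\eps\geq1/N$,
\[
\eps^p\big|\{\eps/4\leq|a|\leq\eps/2,\ |W|\leq\mu/2\}\big|\lesssim D:=h\mu^{p-2}\int_{\{|W|<\mu\}}|\nabla W|^2 .
\]
\end{lemma}

\begin{proof}
Put $\chi=\min\{1,(2-2|W|/\mu)_+\}^{1/(p-1)}$ and $\tilde a=\chi a$. Then
\[
|\nabla\chi|\lesssim\mu^{-1}\chi^{2-p}|\nabla W|,\qquad|\nabla\tilde a|\lesssim|\nabla W|,
\]
and $|a|\lesssim\mu$ where $\chi>0$. Let $\Psi(Z)=\psi(|Z|)Z$ be a Lipschitz map with $\psi\geq0$ and $|\Psi'(Z)|\lesssim(\eps+|Z|)^{p-2}$. In particular $|\Psi(Z)|\lesssim|Z|^{p-1}$. We test the equation with $\chi\Psi(\tilde a)$.

The difference $\ga(a,\chi\Psi(\tilde a))-\ga(\tilde a,\Psi(\tilde a))$ is the integral of a function dominated by
\[
|\nabla a||\nabla\chi||\tilde a|^{p-1}+|a||\nabla\chi||\tilde a|^{p-2}|\nabla\tilde a|\lesssim\mu^{p-2}|\nabla W|^2\mathbf 1_{\{|W|<\mu\}} .
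\]
Next, $|\nabla(\chi\Psi(\tilde a))|\lesssim\eps^{p-2}|\nabla W|\mathbf 1_{\{|W|<\mu\}}$. Since $(\mu/\eps)^{2-p}\leq2M$, the term containing $b$ is $O(D)$. Thus
\[
h\,\ga(\tilde a,\Psi(\tilde a))=i\int_\Omega\psi(|\tilde a|)\sk{\Xi\tilde a}{\tilde a}+O(D).
\]
First choose $\Psi=\Phi_\eps'$ and take real parts. Lemma \ref{l:flux}(i) gives
\[
h\eps^{p-2}\int_{\{|\tilde a|<\eps\}}|\nabla\tilde a|^2\lesssim D .
\]
Then choose $\psi(s)=\eps^{p-2}(1-s/\eps)_+$. By the last estimate, the left-hand side of the identity is now $O(D)$. Hence $\int\psi(|\tilde a|)|\tilde a|^2\lesssim D$, and the lemma follows because $\tilde a=a$ where $|W|\leq\mu/2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:sector}}
Fix $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[1/4,3/4]$. For $t_0>0$ and $1/2\leq|\xi|\leq2$, set
\begin{align*}
c_j(t_0)(\xi)&=\int\chi(s/M)e^{-i\xi s}u(t_0+2^js)\,ds,\\
b_j(t_0)(\xi)&=\int\chi'(s/M)e^{-i\xi s}u(t_0+2^js)\,ds,
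\end{align*}
and $a_j=-i\xi c_j+M^{-1}b_j$. Regard these as vectors in $L^2(d\xi)$. By \eqref{e:dual} and Plancherel's theorem, they are images of $W_j(t_0)$ under linear maps of norm $\lesssim1$. Integration by parts gives $a_j=2^jLc_j$, and therefore
\[
2^jLa_j=-i\xi a_j+M^{-1}2^jLb_j .
\]
So Lemma \ref{l:desc} applies, with $h=2^j$, to the restrictions $a_j^\pm$ of $a_j$ to $\pm\xi>0$.

Let $\Omega_0$ be the set on which the conclusions of Lemma \ref{l:crude} hold with $n=2\ell$. Its complement has measure $\lesssim\ell\|f\|_p^p\lesssim N^{p-1}\|f\|_p^p$. On $\Omega_0$ we have $|W_j|\leq N\sqrt M=\mu/2$. Define
\[
\Sigma=\sum_{j,\pm}\frac1{M2^j}\int_0^{t_j}|a_j^\pm|\mathbf 1_{\{|a_j^\pm|\geq1/N\}}\,dt_0 .
\]
Lemma \ref{l:desc} with $\eps=2^m/N$, $m\geq2$, followed by Lemma \ref{l:sum}, gives
\[
\int_{\Omega_0}\Sigma\lesssim\sum_{m\geq2}(2^m/N)^{1-p}\|f\|_p^p\lesssim N^{p-1}\|f\|_p^p .
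\]
By Chebyshev's inequality and homogeneity, it only remains to prove that
\begin{equation}\label{e:point}
\oM^Af\lesssim1+\Sigma\quad\text{on }\Omega_0 .
\end{equation}

Fix $x\in\Omega_0$ and $t\in[2^k,2^{k+1})$. Choose $t'\in[2^k,2^{k+1})$ with $|t-t'|\leq2^k/M^2$ and $|u(t')|\leq16$. Extend $u(\cdot,x)$ by zero to negative times. Take a Schwartz function $\psi$ with $\hat\psi$ supported in $1/2\leq|\xi|\leq2$ and $\sum_j\hat\psi(2^j\xi)=1$ for $\xi\neq0$, and let $u^j=2^{-j}\psi(2^{-j}\cdot)*u$. Since $u$ is bounded, and continuous at $t$ and $t'$,
\[
u(t)-u(t')=\sum_j\big(u^j(t)-u^j(t')\big).
\]
The terms with $j>k-\ell$ contribute $\lesssim N|t-t'|2^{\ell-k}\leq1$. For $\tau\in\{t,t'\}$, Lemma \ref{l:crude} gives $|u(\tau-s)-u(\tau)|\lesssim2^{N-k}|s|$ for all $s$. Hence $|u^j(\tau)|\lesssim2^{N-k+j}$, and the terms with $j<k-N$ also contribute $\lesssim1$.

Let $k-N\leq j\leq k-\ell$, and let $t_0$ satisfy $M/3\leq2^{-j}(\tau-t_0)\leq2M/3$. Then $0<t_0\leq t_j$. Inserting $\chi(s/M)$ in
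\[
u^j(\tau)=\int\psi\big(2^{-j}(\tau-t_0)-s\big)u(t_0+2^js)\,ds
\]
causes an error $\lesssim N/M$. By Plancherel's theorem,
\[
|u^j(\tau)|\lesssim|c_j(t_0)|+\frac NM\lesssim|a_j(t_0)|+\frac{N}{\sqrt M}\leq|a_j(t_0)|+\frac1N .
\]
Average in $t_0$ and sum over these values of $j$, of which there are at most $N$. This gives \eqref{e:point}.\qed

\subsection{Proofs of Theorem \ref{t:2} and Corollary \ref{c:4}}
Assume only that $(T_t)_{t>0}$ is contractive in $L^p$, where $p<2$. Let $1/q=(1-\theta)/p+\theta/2$ with $0<\theta<1$. Stein's interpolation theorem, applied to $\zeta\mapsto T_{t\exp(\pm i\vartheta_0\zeta)}$, shows that $T_z$ is contractive in $L^q$ for $|\arg z|\leq\theta\vartheta_0$. So Proposition \ref{p:sector} applies with $q$ in place of $p$.

For Theorem \ref{t:2}, take $\alpha=1$, $R=e^e+\|f\|_\infty$ and $\theta=1/\log R$. Then $q$ stays in a compact subset of $(1,2)$ and $q-p\lesssim1/\log R$. Consequently
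\[
\|f\|_q^q\leq R^{q-p}\|f\|_p^p\lesssim\|f\|_p^p,\qquad\big(\log(1/\theta\vartheta_0)\big)^{q-1}\lesssim(\log\log R)^{p-1},
\]
which proves the theorem.

For the corollary, $\oM^A$ is of weak type $(q,q)$ for every $q$ strictly between $2$ and $p$. We have just seen this for $p<2$, and for $p>2$ it follows from Theorem \ref{t:1} applied with exponent $q$. Marcinkiewicz interpolation completes the proof.\qed

\section{Sharpness: proof of Theorem \ref{t:3}}

In this section all constants depend only on $p$. Put
\[
b=\sqrt{pp'},\qquad\beta=\frac2b,\qquad\nu=\frac bp-\frac b{p'},\qquad A_0=\begin{pmatrix}1&i\beta\\-i\beta&1\end{pmatrix}.
\]
The matrix $A_0$ is Hermitian and positive definite, since $\beta^2+(1-2/p)^2=1$. We have
\[
\sk{A_0\xi}{\xi}=|\xi|^2-2\beta\Im(\xi_2\bar\xi_1),\qquad\sk{A_0\xi}{\bar\xi}=\xi_1^2+\xi_2^2,
\]
and $|\xi_1^2+\xi_2^2|^2+4(\Im\xi_2\bar\xi_1)^2=|\xi|^4$. The Cauchy--Schwarz inequality and its case of equality give $\Delta_p(A_0)=0$. Since $A_0$ commutes with rotations, the integral $\int\sk{A_0\nabla f}{\nabla g}$ is invariant under holomorphic changes of variable.

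\subsection{Reduction to weighted planar models}
A \emph{model} consists of a bounded open set $U\subset\R^2$ and two weights $m,\kappa$ on $U$, bounded above and below by positive constants. Its semigroup is the one on $L^2(U,m\,dx)$ defined by the form $\int_U\kappa\sk{A_0\nabla f}{\nabla g}$ with domain $W^{1,2}(U)$.

\begin{lemma}\label{l:model}
Suppose that $m$ and $\kappa$ are restrictions of smooth positive functions on $\R^2$. Then there are $\eps>0$, a diffeomorphism $F$ of $U\times(0,\eps)$ onto a bounded open set $\Omega\subset\R^3$, and a smooth Hermitian $A\in\cA(\Omega)$ such that:
\begin{enumerate}[\rm(i)]
\item $\Delta_p(A)=0$, and the ellipticity constants of $A$ depend only on $p$;
\item in the coordinates $(x,z)$ given by $F$, Lebesgue measure is $m(x)\,dx\,dz$, and the Neumann semigroup $T^A_t$ acts on functions of $x$ as the semigroup of the model.
\end{enumerate}
\end{lemma}

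\begin{proof}
Let $\varrho=m/\kappa$. By the Nash--Kuiper theorem \cite{Na,Ku}, a closed disc containing $U$, with the metric $\varrho|dx|^2$, has a $C^1$ isometric embedding in $\R^3$. Approximate it by a smooth embedding $\iota$ whose induced metric is within a factor $2$ of $\varrho|dx|^2$. Let $n$ be a unit normal and $J(x,\zeta)>0$ the Jacobian of the tubular map $\iota(x)+\zeta n(x)$. Replace $\zeta$ by
\[
z=m(x)^{-1}\int_0^\zeta J(x,s)\,ds,
\]
and call the resulting map $F(x,z)$. Its Jacobian is $m(x)$. The real matrix
\[
B=DF\cdot\operatorname{diag}\big(\varrho^{-1/2},\varrho^{-1/2},J(x,0)/m\big)
\]
has singular values in $[2^{-1/2},2^{1/2}]$ at $z=0$, hence in $[1/2,2]$ for $0<z<\eps$ if $\eps$ is small. Define $A\circ F=B(A_0\oplus1)B^T$. Then (i) holds because $B$ is real. The form of $A$ becomes
\[
\iint\Big(\kappa\sk{A_0\nabla_xf}{\nabla_xg}+\frac{J(x,0)^2}{m}\,\partial_zf\,\overline{\partial_zg}\Big)dx\,dz,
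\]
and (ii) follows by averaging test functions in $z$.
\end{proof}

Dilations do not affect the inequalities in Theorem \ref{t:3}. So we may shrink and translate countably many such sets and take their disjoint union. For $d>3$ we multiply by a cube and add an identity block to $A$. It is therefore enough to find a sequence of smooth models exhibiting the required growth.

A lower bound for a maximal function can be witnessed by finitely many times, so it survives strong $L^2$ convergence of semigroups, with a change of constants. We use this twice. First, smoothness of the weights may be dropped: under bounded almost everywhere convergence of $m^{\pm1}$ and $\kappa^{\pm1}$ the resolvents, and hence the semigroups, converge strongly. Second, we may pass to increasing limits of closed nonnegative symmetric forms. For these the semigroups converge strongly on the closure of the domain of the limit form \cite{Si}.

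\subsection{Funnels}
Use the cylindrical coordinates $(y,\theta)$ given by $x=e^{-(y+i\theta)}$. For $\sigma>0$ consider the equation
\[
\sigma\partial_tw=e^{by}\operatorname{div}(e^{-by}A_0\nabla w),
\]
which corresponds to the measure $\sigma e^{-by}dy\,d\theta$ and to $\kappa=e^{-by}$. On functions $g(y)e^{i\theta}$ the right-hand side acts as $g''-bg'+g$, with characteristic roots $b/p$ and $b/p'$. Thus
\begin{equation}\label{e:wave}
w=e^{by/p}V(t,y)e^{i\theta}\quad\text{is a solution if}\quad\sigma V_t=V_{yy}+\nu V_y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:3}(a)]
Take $\sigma=1$ and the whole cylinder $y\in\R$, whose form is an increasing limit of those of the models $\{|y|<n\}$. Let $V(0,\cdot)=\mathbf 1_{[0,R]}$. Then $\|w(0)\|_p^p=2\pi R$. On the other hand, $V(t,-\nu t)\gtrsim1$ for $0<t\leq R^2$. As $\nu\neq0$, we get $\|\sup_t|w|\|_p^p\gtrsim R^2$. Let $R\to\infty$.
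\end{proof}

From now on $p<2$, so that $\nu>0$. A \emph{funnel} is the half-cylinder $y>0$, that is, a punctured disc. Let $(\cdot,\cdot)$ be the inner product of $L^2(e^{-by}dy\,d\theta)$, let $X$ be the corresponding space $W^{1,2}$, and put
\[
\gb(f,\varphi)=\iint e^{-by}\sk{A_0\nabla f}{\nabla\varphi}\,dy\,d\theta,\qquad\hat\varphi=\int_{-\pi}^\pi\varphi(0,\theta)e^{-i\theta}d\theta .
\]
The exponential measure satisfies a Poincar\'e inequality, so $\gb$ is coercive on $X$ modulo constants. On the circle $y=0$ consider the arcs $\Gamma_\pm=\{\eps<\pm\theta<\pi-\eps\}$. Let $X_\Gamma$ consist of the elements of $X$ which are constant on each arc, and $X_0$ of those vanishing on both. For $\varphi\in X_\Gamma$ write $[\varphi]=\varphi|_{\Gamma_+}-\varphi|_{\Gamma_-}$.

Let $h$ minimize $\gb$ among the functions equal to $1$ on $\Gamma_+$ and $0$ on $\Gamma_-$, and put $\gamma=\gb(h,h)>0$. Then
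\begin{equation}\label{e:h}
\gb(h,\varphi)=\gamma\overline{[\varphi]},\qquad\gamma|[\varphi]|^2\leq\gb(\varphi,\varphi),\qquad\varphi\in X_\Gamma .
\end{equation}
Truncating $\sin\theta/(y+\sin\eps)$ to the range $[0,1]$ gives a competitor, and shows that $\gamma\lesssim\log(1/\eps)$. By the trace inequality, the integral of $|h(0,\cdot)|$ over the gaps between the arcs is $\lesssim(\eps\log(1/\eps))^{1/2}$. Hence $\hat h\to-2i$ as $\eps\to0$. We fix $\eps$ such that $\hat h\neq0$.

\begin{lemma}\label{l:source}
Let $s\in C_c^\infty(1,2)$ and $0<\sigma\leq1$. There is $\tilde w\in C^1([0,2];X_0)$ such that $\tilde w(0)=e^{by/p}s(\sigma y/\nu)e^{i\theta}$ and, for all $\varphi\in X_\Gamma$,
\[
\big|\sigma(\partial_t\tilde w,\varphi)+\gb(\tilde w,\varphi)+\nu s(t)\overline{\hat h[\varphi]}\big|\lesssim\sigma\|s\|_{C^3}\|\varphi\|_X .
\]
\end{lemma}

\begin{proof}
Let $G_\tau$ be the heat kernel on $\R$. Then $V(t,y)=(s*G_{\sigma t/\nu^2})(t+\sigma y/\nu)$ solves \eqref{e:wave} and has Gaussian decay in $y$. Let $w$ be the corresponding solution, and put $S(t)=-(\nu V+V_y)(t,0)$. On $[0,2]$,
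\[
|S+\nu s|\lesssim\sigma\|s\|_{C^2},\qquad|S'|+|V_t(t,0)|\lesssim\|s\|_{C^3}.
\]
The stationary solution $w_0=e^{by/p'}e^{i\theta}$ belongs to $X$, because $p'>2$. The difference $w-V(t,0)w_0$ vanishes at $y=0$, where its $y$-derivative is $-S(t)e^{i\theta}$. Integration by parts gives
\[
\sigma(\partial_tw,\varphi)+\gb\big(w-V(t,0)w_0,\varphi\big)=S(t)\overline{\hat\varphi},\qquad\varphi\in X .
\]
Let $k\in X_0$ satisfy $\gb(k,\varphi)=\overline{\hat\varphi}$ for all $\varphi\in X_0$. Every $\varphi\in X_\Gamma$ is the sum of a constant, $[\varphi]h$ and an element of $X_0$. Also $\gb(k,h)=0$ by \eqref{e:h}. Therefore $\overline{\hat\varphi}-\gb(k,\varphi)=\overline{\hat h[\varphi]}$ on $X_\Gamma$. The function $\tilde w=w-V(t,0)w_0-S(t)k$ has the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{t:3}(b)}
Consider the binary tree with vertices $Q\in\{+,-\}^j$, $0\leq j\leq N$. Write $j(Q)$ for the generation of $Q$ and $Q^*$ for its parent. Draw the tree in the plane as follows. Each vertex becomes a bounded connected open set $D_Q$. Each edge $Q^*Q$ becomes a funnel $F_Q$, attached to $D_Q$ along $\Gamma_+$ and to $D_{Q^*}$ along $\Gamma_-$. Let $U$ be the union of these disjoint sets and of the open arcs.

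Give $F_Q$ the measure $2^{j(Q)}\sigma e^{-by}dy\,d\theta$. Give $D_Q$ a uniform measure, of total mass $2^{-N}$ if $Q$ is a leaf and $\sigma$ otherwise. On the functions which are constant on each $D_Q$, and whose restrictions to the funnels lie in $X_\Gamma$ with matching boundary values, define
\[
\ga_\infty(f,\varphi)=\sum_{j(Q)\geq1}2^{j(Q)}\gb(f|_{F_Q},\varphi|_{F_Q}).
\]
This is an increasing limit of forms of models: cut the funnels at $y=n$, let the form vanish beyond the cuts, and take $\kappa=n$ on the sets $D_Q$. So it suffices to work with the semigroup $T_t$ of $\ga_\infty$.

Let $I_\emptyset=[1,2]$, and let $I_{Q+}$ and $I_{Q-}$ be the parts of $I_Q$ which correspond to $[1/8,3/8]$ and $[5/8,7/8]$ in $[0,1]$. Fix $c\in C_c^\infty(0,1)$ equal to $1$ on the first of these intervals and to $-1$ on the second. Let $c_Q$ be its copy rescaled to $I_Q$, and define
\[
g_\emptyset=0,\qquad g_{Q\pm}=g_Q\pm c_Q .
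\]
For every leaf $Q$ we have $g_Q=N$ on $I_Q$. For $j=j(Q)\geq1$, choose the signal
\[
s_Q=\big(\nu\overline{\hat h}\big)^{-1}\big(\gamma(g_Q-g_{Q^*})+4^{-j}g_Q'\big).
\]
Then $\|s_Q\|_\infty\lesssim1$ and $\|s_Q\|_{C^3}\leq C^N$. Since $p>1$,
\begin{equation}\label{e:cost}
\|s_Q\|_p\lesssim4^{-j/p}+4^{-j}\sum_{i<j}4^{i(1-1/p)}\lesssim4^{-j/p}.
\end{equation}
Let $\tilde w_Q$ be given by Lemma \ref{l:source} for $s_Q$. Define
\[
\tilde u=g_Q\ \text{ on }D_Q,\qquad\tilde u=g_{Q^*}+(g_Q-g_{Q^*})h+\tilde w_Q\ \text{ on }F_Q,
\]
and let $f=\tilde u(0)$. By Lemma \ref{l:source} and \eqref{e:cost},
\begin{equation}\label{e:f}
\|f\|_p^p=2\pi\nu\sum_{j(Q)\geq1}2^{j(Q)}\|s_Q\|_p^p\lesssim N,\qquad\|f\|_\infty\lesssim e^{C/\sigma}.
\end{equation}

We check that $\tilde u$ is almost a solution. Let $\varphi$ belong to the domain of $\ga_\infty$, with value $\varphi_Q$ on $D_Q$. Since $g_Q$ is the mean of $g_{Q+}$ and $g_{Q-}$, summation by parts gives
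\[
\sum_{j(Q)=N}2^{-N}g_Q'\overline{\varphi_Q}=\sum_{j(Q)\geq1}2^{-j(Q)}g_Q'\,\overline{(\varphi_Q-\varphi_{Q^*})}.
\]
By \eqref{e:h} and Lemma \ref{l:source}, the main terms of $\sk{\partial_t\tilde u}{\varphi}+\ga_\infty(\tilde u,\varphi)$ are therefore
\[
\sum_{j(Q)\geq1}2^{j(Q)}\Big(4^{-j(Q)}g_Q'+\gamma(g_Q-g_{Q^*})-\nu\overline{\hat h}s_Q\Big)\overline{(\varphi_Q-\varphi_{Q^*})}=0 .
\]
The remaining terms come from the error in Lemma \ref{l:source} and from the masses of order $\sigma$. Together they are at most
\[
C^N\sigma^{1/2}\big(\|\varphi\|_2+\ga_\infty(\varphi,\varphi)^{1/2}\big).
\]
Take $\varphi=T_tf-\tilde u(t)$. The energy inequality and Gronwall's lemma give
\[
\|T_tf-\tilde u(t)\|_2\leq C^N\sigma^{1/2},\qquad0\leq t\leq2,
\]
with a larger $C$. Choose $\sigma=C_1^{-N}$ so that the right-hand side is at most $2^{-N/2}$. Both functions are constant on each leaf, which has mass $2^{-N}$. Hence $|T_tf|\geq N-1$ on $D_Q$ whenever $Q$ is a leaf and $t\in I_Q$.

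The leaves have total mass $1$. In a sufficiently close smooth model, the maximal function of $f$ thus exceeds $\alpha=N/2$ on a set of mass at least $1/2$. By \eqref{e:f}, this mass is $\gtrsim N^{p-1}\alpha^{-p}\|f\|_p^p$, while $\log\log(e^e+\|f\|_\infty/\alpha)\lesssim N$.\qed

\begin{thebibliography}{99}

\bibitem{AR} J. Avigad and J. Rute, \emph{Oscillation and the mean ergodic theorem for uniformly convex Banach spaces}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1203.4124.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989).

\bibitem{CD1} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020).

\bibitem{CD2} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Bilinear embedding for divergence-form operators with complex coefficients on irregular domains}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1905.01374.

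\bibitem{CD3} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{On semigroup maximal operators associated with divergence-form operators with complex coefficients}, arXiv:2207.11045.

\bibitem{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005).

\bibitem{Co} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983).

\bibitem{DP} M. Dindo\v{s} and J. Pipher, \emph{Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, Adv. Math. 341 (2019).

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{Eg} M. Egert, \emph{On $p$-elliptic divergence form operators and holomorphic semigroups}, J. Evol. Equ. 20 (2020); arXiv:1812.09154.

\bibitem{GMMST} J. Garc\'ia-Cuerva, G. Mauceri, S. Meda, P. Sj\"ogren and J. L. Torrea, \emph{Maximal operators for the holomorphic Ornstein--Uhlenbeck semigroup}, J. London Math. Soc. 67 (2003), 219--234.

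\bibitem{Ja} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. 40 (1977).

\bibitem{Ku} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. 17 (1955).

\bibitem{Kun} P. C. Kunstmann, \emph{$L_p$-spectral properties of the Neumann Laplacian on horns, comets and stars}, Math. Z. 242 (2002).

\bibitem{LX} C. Le Merdy and Q. Xu, \emph{Maximal theorems and square functions for analytic operators on $L^p$-spaces}, J. London Math. Soc. 86 (2012); arXiv:1011.1360.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).

\bibitem{Or} D. Ornstein, \emph{On the pointwise behavior of iterates of a self-adjoint operator}, J. Math. Mech. 18 (1968/69).

\bibitem{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{Pi} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975).

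\bibitem{Si} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978).

\bibitem{Sj} P. Sj\"ogren, \emph{Maximal operators related to the Ornstein--Uhlenbeck semigroup with complex time parameter}, J. Funct. Anal. 237 (2006), 675--688.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{Ta} T. Tao, \emph{Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group}, Forum Math. Sigma 3 (2015); arXiv:1505.04725.

\end{thebibliography}
\end{document}
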